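\documentclass{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\wr}{\mathop{\rm wr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\Zc}[1]{{\bf Z}(#1)}

\begin{document}
\title[Automorphisms fixing a positive proportion of the vertices]{On automorphisms of vertex-transitive graphs fixing a positive proportion of the vertices}
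\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fixed-point-ratio of an automorphism of a finite graph is the proportion of the vertices that it fixes. We prove that, in a connected vertex-transitive graph of valency $d$, the automorphisms of fixed-point-ratio at least $\alpha$ generate a group with a normal series of bounded length whose factors are direct products of simple groups of bounded order. The bounds depend only on $d$ and $\alpha$. Here $\alpha>0$ is arbitrary and nothing is assumed about the local action. It follows that an automorphism of order $m$ has fixed-point-ratio at most $Cm^{-1/C}$ with $C=C(d)$, and that the ratios of all non-identity automorphisms tend to zero as the girth grows. A similar structure theorem holds for transitive groups whose point stabiliser is a $\pi$-group and which have no non-trivial normal $\pi$-subgroup. The proofs use the classification of finite simple groups.
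\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group acting on a finite set $\Omega$. For $g\in G$, write $\Fix_\Omega(g)$ for the set of points fixed by $g$, and call
$$
\fpr_\Omega(g):=\frac{|\Fix_\Omega(g)|}{|\Omega|}
$$
the \emph{fixed-point-ratio} of $g$. Bounding this ratio for all $g\neq 1$ amounts to bounding the minimal degree of $G$. For primitive groups the large values are well understood \cite{BG,GM,LS}. Much less is known when primitivity is weakened to the existence of a connected invariant graph.

Poto\v{c}nik and Spiga \cite{PS2} determined the connected cubic vertex-transitive graphs, and the connected $4$-valent vertex- and edge-transitive graphs, with a non-identity automorphism of fixed-point-ratio greater than $1/3$. Apart from twelve small graphs, they are Praeger--Xu graphs \cite{PX} or split Praeger--Xu graphs. They then posed the problem of describing, for every valency $d$, the connected vertex-transitive graphs in which this ratio can exceed some small constant $c_d$. Lehner, Poto\v{c}nik and Spiga \cite{LPS} showed that the ratio tends to zero with the size of the graph when the local action is a fixed quasiprimitive graph-restrictive group.

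The purpose of this paper is to treat every valency, every local action and every positive constant at once. We use two invariants of a finite group $X$. The \emph{height} $\hgt(X)$ is the least length of a normal series of $X$ whose factors are direct products of simple groups, abelian or not. The \emph{width} $\wid(X)$ is the least $m$ such that every composition factor of $X$ embeds in $\Sym(m)$.

\begin{theorem}\label{thm:main}
For every positive integer $d$ there are a constant $C$ and a function $h\colon(0,1]\to\mathbb N$ with the following property. Let $\Gamma$ be a finite connected graph of valency at most $d$, let $G\le\Aut(\Gamma)$ be vertex-transitive, and let $N$ be a normal subgroup of $G$ generated by elements of fixed-point-ratio at least $\alpha>0$. Then, for every vertex $v$,
$$
\hgt(N)\le h(\alpha),\qquad \wid(N)\le C\alpha^{-C},\qquad \exp(N_v)\le C\alpha^{-C}.
$$
\end{theorem}

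Thus all the automorphisms that fix a proportion $\alpha$ of the vertices lie in one normal subgroup, made of boundedly many layers of bounded simple groups. In particular, the exponent of this subgroup is bounded in terms of $d$ and $\alpha$. The elementary abelian normal subgroup of a Praeger--Xu graph is an example with a single layer. The theorem has the following consequences for the graph.

\begin{corollary}\label{cor:order}
For every $d$ there is a constant $C$ such that an automorphism of order $m$ of a finite connected vertex-transitive graph of valency at most $d$ has fixed-point-ratio at most $Cm^{-1/C}$.
\end{corollary}

\begin{corollary}\label{cor:graph}
In the situation of Theorem~$\ref{thm:main}$, suppose that $N\ne1$. Then the following hold.
\begin{enumerate}
\item The girth of $\Gamma$ is bounded in terms of $d$ and $\alpha$.
\item The normal quotient $\Gamma/N$ has smaller valency than $\Gamma$, and $|\V\Gamma|$ is bounded in terms of $d$, $\alpha$ and the number of orbits of $N$.
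\item If $\Gamma$ is cubic, or if $\Gamma$ is $4$-valent and $G$ is edge-transitive, then either $|\V\Gamma|$ is bounded in terms of $\alpha$ or $\Gamma/N$ is a cycle.
\end{enumerate}
\end{corollary}

By part~(2), in fixed valency the ratios of non-identity elements tend to zero as $|\V\Gamma|$ grows, provided $G$ is quasiprimitive or biquasiprimitive on the vertices, or is locally quasiprimitive. In the last case $N$ has at most two orbits, so the theorem of \cite{LPS} is included. Part~(3) shows that the cyclic shape of the infinite families in \cite{PS2} persists when $1/3$ is replaced by any positive number.

A key step in \cite{PS2} is the main theorem of \cite{PS1}. It says that, if a transitive permutation group $G$ has a $2$-group as point stabiliser and ${\bf O}_2(G)=1$, then no non-identity element has fixed-point-ratio greater than $1/3$. Our method describes what happens below this threshold, for any finite set of primes.

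\begin{theorem}\label{thm:pi}
Let $\pi$ be a finite set of primes and let $\alpha>0$. Let $G$ be a finite transitive permutation group whose point stabiliser is a $\pi$-group and with ${\bf O}_\pi(G)=1$. Then the subgroup generated by the elements of fixed-point-ratio at least $\alpha$ has height and width bounded in terms of $\pi$ and $\alpha$.
\end{theorem}

Theorem~\ref{thm:main} answers the problem of \cite{PS2} by a structure theorem. It does not give a list of graphs, and we have not computed the constants. The examples in Section~\ref{sec:cor} show why the conclusion takes this form: the quotient $\Gamma/N$ can be any connected Cayley graph, and neither the orbits of $N$ nor its nilpotency class need be bounded.

The proof follows Praeger's method of normal quotients \cite{Pr}. Factoring out a normal subgroup that is not semiregular lowers the valency, so this can be done at most $d$ times. The work lies in controlling the kernel at each step, and the semiregular normal subgroups met on the way. The commutator arguments go back to Jordan and Bochert. A transfer argument was used to control central subgroups in \cite{LPS}, and a special case of Lemma~\ref{l:graph}(3) appears in \cite{PS2}.

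All groups and graphs are finite. We write $\Gamma(v)$ for the neighbourhood of $v$. For $X\trianglelefteq G$, the graph $\Gamma/X$ has the $X$-orbits as vertices, two distinct orbits being adjacent if some edge joins them. A group is \emph{semiregular} if all its point stabilisers are trivial. We use freely two elementary facts \cite[Lemmas~2.1 and~2.2]{PS1}: the fixed-point-ratio does not decrease on passing to a system of blocks, and the ratio of $x\in X$ on the cosets of $U\le X$ is $|x^X\cap U|/|x^X|$.

\section{Proof of Theorem~\ref{thm:main}}

Fix $d\ge2$ and $0<\alpha\le 1$. A quantity is \emph{bounded} if it is at most a function of $d$ and $\alpha$. It is \emph{polynomially bounded} if it is at most $C\alpha^{-C}$, where $C$ depends only on $d$. Three general lemmas come first.

\begin{lemma}\label{l:height}
Let $X$ be a group.
\begin{enumerate}
\item If $Y\trianglelefteq X$, then $\max\{\hgt(Y),\hgt(X/Y)\}\le\hgt(X)\le\hgt(Y)+\hgt(X/Y)$. The height of a subdirect product is the largest height of a factor.
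\item A section of a direct power of $X$ has height at most $\log_2|X|$.
\item A simple section of $\Sym(m)$ embeds in $\Sym(m)$.
\item The exponent of $X$ and the derived lengths of its soluble subgroups are bounded in terms of $\hgt(X)$ and $\wid(X)$. The order of a $t$-generated subgroup is bounded in terms of $\hgt(X)$, $\wid(X)$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X^\flat$ be the intersection of the maximal normal subgroups of $X$. It is the smallest normal subgroup whose quotient is a direct product of simple groups. For $Y\trianglelefteq X$ we have $Y^\flat\le X^\flat$ and $(X/Y)^\flat=X^\flat Y/Y$. Hence $\hgt(X)$ is the length of the characteristic series $X>X^\flat>X^{\flat\flat}>\cdots>1$, and (1) follows. Part (2) follows from (1), because a subgroup of a direct power of $X$ is a subdirect product of subgroups of $X$.

For (3), write the section as $Y/Z$ with $Y\le\Sym(m)$ minimal. If $Y$ moves $\omega$, then $Y_\omega Z/Z$ is a proper subgroup of $Y/Z$ of index at most $m$.

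For (4), put $m:=\wid(X)$. Every subgroup of $X$ has a normal series of length $\hgt(X)$ whose factors embed in direct powers of $\Sym(m)$. This gives the first claim. A $t$-generated subgroup of a direct power of $\Sym(m)$ has order at most $(m!)^{(m!)^t}$. The second claim now follows by induction along the series, using Schreier's bound on the number of generators of a subgroup.
\end{proof}

\begin{lemma}\label{l:two}
Suppose that $g_1,\ldots,g_t$ act on $\Omega$ with fixed-point-ratio at least $\beta$, and that $t\ge2/\beta$. Then, for some $i\neq j$, the elements $g_i$ and $g_j$ have at least $\beta^2|\Omega|/2$ common fixed points.
\end{lemma}
\begin{proof}
Put $F_i:=\Fix_\Omega(g_i)$ and $f:=\sum_i|F_i|$, so that $f\ge t\beta|\Omega|\ge2|\Omega|$. By the Cauchy--Schwarz inequality,
$\sum_{i\ne j}|F_i\cap F_j|\ge f^2/|\Omega|-f\ge f^2/(2|\Omega|)\ge t^2\beta^2|\Omega|/2$.
\end{proof}

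\begin{lemma}\label{l:jordan}
Let $X$ be a permutation group generated by elements moving at most $s\ge1$ points each. Suppose that $X$ has no composition factor $\Alt(k)$ with $k>m$. Then every orbit of $X$ has length at most $s\cdot\max\{m,(2s+1)^2\}$.
\end{lemma}
\begin{proof}
On a non-trivial orbit, choose a system of $k\ge2$ blocks on which $X$ acts primitively. Some generator moves a block, so the blocks have size at most $s$. This generator moves at most $s$ blocks. By theorems of Babai and Bochert \cite[Theorems~5.3A and~5.4A]{DM}, a primitive group of degree $k$ either contains $\Alt(k)$ or has minimal degree at least $(\sqrt k-1)/2$. Hence $k\le\max\{m,(2s+1)^2\}$.
\end{proof}

\subsection{Simple groups}

We need two results from character theory. First, Larsen and Tiep \cite{LT} proved that there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:LT}
\frac{|\chi(x)|}{\chi(1)}\le\chi(1)^{-c\log|x^T|/\log|T|}
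\end{equation}
for every simple group $T$ of Lie type, every $x\in T$ and every irreducible character $\chi$ of $T$. Second, by Liebeck and Shalev \cite{LSh}, there is an absolute constant $c'$ such that
\begin{equation}\label{eq:zeta}
\sum_{\chi\in\mathrm{Irr}(T)}\chi(1)^{-2}\le c'
\end{equation}
for every non-abelian simple group $T$. Note that, for such $T$, the width $\wid(T)$ is the least index of a proper subgroup.

\begin{lemma}\label{l:simple}
Let $T$ be a non-abelian simple group and let $U\le T$ have order divisible by no prime greater than $d$. If some $1\ne x\in T$ has fixed-point-ratio at least $\beta>0$ on the cosets of $U$, then $\wid(T)\le C\beta^{-C}$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
By the classification, only finitely many simple groups have order divisible by no prime greater than $d$. We may therefore assume that $U\neq T$, and that $T$ is alternating or of Lie type.

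\smallskip
\noindent\textsc{Case $T=\Alt(k)$.}
\smallskip

\noindent We may assume that $k\ge100/\beta^2$. Let $\omega\in\{1,\ldots,k\}$ be moved by $x$. For each $a\notin\{\omega,\omega^x\}$, choose a $3$-cycle $y_a$ fixing $\omega$ and mapping $\omega^x$ to $a$. The conjugate $x^{y_a}$ maps $\omega$ to $a$, so these $k-2$ conjugates are distinct. The quotient of any two of them is a product of four $3$-cycles. Lemma~\ref{l:two} now gives an element $z\ne1$ that moves at most $12$ of the $k$ points and has ratio at least $\beta^2/2$ on the cosets of $U$.

There are $\lfloor(k-1)/11\rfloor\ge4/\beta^2$ conjugates of $z$ whose supports pairwise meet in exactly one point. The commutator of any two of them is a $3$-cycle. By Lemma~\ref{l:two} again, a $3$-cycle has ratio at least $\beta^4/8$. In other words, $U$ contains at least this proportion of all the $3$-cycles.

The $3$-cycles in $U$ generate a direct product of alternating groups on disjoint sets. Each of these sets has fewer than $2d$ points, since there is a prime in $(d,2d]$. Hence $\beta^4/8\le4d^2/(k-2)^2$, and so $k\le2+6d/\beta^2$.

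\smallskip
\noindent\textsc{Case $T$ of Lie type.}
\smallskip

\noindent Let $T$ have untwisted rank $r$ over the field of order $q$ and characteristic $p$, and put $n:=|T:U|$. We claim that $n\ge|T|^\kappa$ for some $\kappa>0$ depending only on $d$.

Suppose first that $r$ is large in terms of $d$. Then $T$ is a section of $\GL_t(q^2)$ with $t\le2r+1$, and $|T|\ge q^{r^2}$. The $p$-part of $|T|$ is at most $|T|^{1/2}$. For each prime $\ell\neq p$, the $\ell$-part of $|\GL_t(q^2)|$ is at most $q^{6t}$. Hence $|U|\le|T|^{1/2}q^{6dt}\le|T|^{2/3}$. For the remaining ranks, the lower bounds on character degrees in \cite{LaSe} show that every proper subgroup has index at least $|T|^{\kappa}$, with $\kappa>0$ depending only on $r$. This proves the claim.

Write the permutation character on the cosets of $U$ as $\sum m_\chi\chi$, where $m_\chi\le\chi(1)$. By~\eqref{eq:zeta}, the constituents of degree at most $n^{1/8}$ contribute at most $c'n^{1/2}$ to its degree. Applying~\eqref{eq:LT} to the other constituents gives
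$$
\beta\le c'n^{-1/2}+|x^T|^{-c\kappa/8}.
$$
Both $n$ and $|x^T|$ are indices of proper subgroups, so both are at least $\wid(T)$. The lemma follows.
\end{proof}

\subsection{Direct products of simple groups}

The next two lemmas do not involve a graph.

\begin{hypothesis}\label{hyp}
The group $G$ acts transitively, not necessarily faithfully, on $\Omega$, and no prime greater than $d$ divides the order of a point stabiliser. The subgroup $N$ is normal in $G$ and is generated by $D:=\{g\in N\mid\fpr_\Omega(g)\ge\alpha\}$.
\end{hypothesis}

If $X\trianglelefteq G$, this hypothesis passes to the action of $G/X$ on the $X$-orbits, with $NX/X$ in place of $N$.

\begin{lemma}\label{l:product}
Assume Hypothesis~$\ref{hyp}$. Let $A=T_1\times\cdots\times T_k\le N$ be a minimal normal subgroup of $G$, with each $T_i$ isomorphic to the non-abelian simple group $T$.
\begin{enumerate}
\item The width of $T$ is polynomially bounded.
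\item If no $T_i$ fixes a point of $\Omega$, then the number of factors $T_i$ moved by an element of $D$ is polynomially bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\wid(T)\ge2/\alpha$. Since $N$ does not centralise $A$, some $g\in D$ does not centralise some $T_i$. Then $g$ has at least $2/\alpha$ conjugates under $T_i$. By Lemma~\ref{l:two}, the quotient of two of them is an element $1\neq a\in A$ with $\fpr_\Omega(a)\ge\alpha^2/2$.

Choose an orbit $v^A$ on which $a$ has ratio at least $\alpha^2/2$. Choose $j$ such that the projection $a_j$ of $a$ to $T_j$ is non-trivial, and let $U$ be the projection of $A_v$ to $T_j$. The cosets of $U$ in $T_j$ correspond to a system of blocks for $A$ on $v^A$. So $a_j$ has ratio at least $\alpha^2/2$ on them, and Lemma~\ref{l:simple} applies.

\smallskip
(2) Let $g\in D$. Choose a set $J$ containing at least a third of the factors moved by $g$, with $J\cap J^g=\emptyset$, and let $Y$ be the product of the factors in $J$. Then $Y$ and $Y^g$ commute and intersect trivially.

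On some $Y$-orbit, $g$ fixes a proportion at least $\alpha$ of the points. Let $v$ be one of these fixed points. Then $E:=\{y\in Y\mid v^y\in\Fix_\Omega(g)\}$ has at least $\alpha|Y|$ elements. For $y\in E$, both $g$ and $ygy^{-1}$ fix $v$. Therefore
$$
y^{-1}y^g\in U:=A_v\cap(Y\times Y^g)\qquad\text{for all }y\in E.
$$
Let $P$ be the projection of $U$ to $Y$, and let $Q:=U\cap Y$, so that $Q\trianglelefteq P$. We have $|Y:P|\le t:=\lfloor1/\alpha\rfloor$. Hence the factors of $Y$ contained in $P$ generate a subgroup $Y_0$ of index at most $t!$ in $Y$. If $T_i\le Y_0$, then $Q\cap T_i$ is a proper normal subgroup of $T_i$, because $T_i$ does not fix $v$. So $Q\cap T_i=1$ and $Q$ centralises $T_i$. Thus $Q$ centralises $Y_0$, and $|Q|\le t!$.

By the Cauchy--Schwarz inequality, there are at least $\alpha^4|Y|^3$ quadruples $(y,z,y',z')\in E^4$ with $yz=y'z'$. For such a quadruple put $w:=yz$. Then $U$ contains
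$$
(y^{-1}y^g)(z^{-1}z^g)=(zy)^{-1}w^g=(w^y)^{-1}w^g,
$$
and likewise it contains $(w^{y'})^{-1}w^g$. It follows that $w^{y'}\in w^yQ$. Given $w$ and $y$, at most $|Q||\cent Yw|$ elements $y'$ satisfy this condition. Since $(w,y,y')$ determines the quadruple,
$$
\alpha^4|Y|^3\le|Y||Q|\sum_{w\in Y}|\cent Yw|\le t!\,|Y|^3\,(5/8)^{|J|}.
$$
Here we used that two random elements of a non-abelian group commute with probability at most $5/8$. Hence $|J|$ is polynomially bounded.
\end{proof}

\subsection{Semiregular normal subgroups}

\begin{lemma}\label{l:semi}
Assume Hypothesis~$\ref{hyp}$. Let $M\le N$ be a semiregular normal subgroup of $G$, and put $m:=\wid(N/M)$. Then $|M:\cent Mg|\le1/\alpha$ for all $g\in D$. Moreover, $\wid(M)\le\max\{m,1/\alpha\}$, and $\hgt(M)$ is bounded in terms of $\alpha$, $m$ and $\hgt(N/M)$.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' refers to $\alpha$, $m$ and $\hgt(N/M)$. By Lemma~\ref{l:height}, the exponent $e$ of $N/M$ is bounded. No prime greater than $m$ divides $e$.

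Let $g\in D$. The fixed points of $g$ in an $M$-orbit, if there are any, form one $\cent Mg$-orbit. Hence $k:=|M:\cent Mg|\le1/\alpha$. Also $\langle g\rangle\cap M=1$, because $g$ fixes a point, and so $g^e=1$.

The group $Y:=\langle g^M\rangle$ permutes the $k$ elements of $g^M$ by conjugation, with kernel $\Zc Y$. By Schur's theorem on groups with a centre of given index, $|Y'|$ is bounded. Since $|Y:Y'|\le e^k$, the order of $Y$ is bounded. If $p>\max\{m,k\}$ is prime, then a Sylow $p$-subgroup of $Y$ is central, and hence a direct factor. It is therefore trivial, as $Y$ is generated by $p'$-elements. Thus $\wid(Y)\le\max\{m,1/\alpha\}$.

The subgroup $[M,g]$ is normal in $M$ and in $Y$. So $M_1:=[M,N]=\prod_{g\in D}[M,g]$ is a product of normal subgroups of bounded order, and $\wid(M_1)\le\max\{m,1/\alpha\}$. A normal subgroup of order $b$ lies in the $\lfloor\log_2b\rfloor$-th term of the socle series. Hence $\hgt(M_1)$ is bounded.

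It remains to consider the central subgroup $Z:=M/M_1$ of $X:=N/M_1$. Arguing as for $Y$, no prime greater than $m$ divides $|Z|$. It suffices to bound $\exp(Z)$. The exponent of $X/X'$ divides $e$, so we need only consider $Z\cap X'$.

Let $P$ be a Sylow subgroup of $X$. By transfer, $P\cap Z\cap X'\le P'$. The group $P/(P\cap Z)$ embeds in $N/M$. So, by Lemma~\ref{l:height}(4), $P$ has bounded derived length, and each $2$-generated subgroup of $P$ has a centre of bounded index. By Schur's theorem, every commutator in $P$ has bounded order. Each factor of the derived series of $P'$ is abelian and generated by such commutators. Hence $\exp(P')$ is bounded, as required.
\end{proof}

\subsection{Kernels of normal quotients}

From now on $\Gamma$, $G$ and $N$ are as in Theorem~\ref{thm:main}.

\begin{lemma}\label{l:graph}
Let $v\in\V\Gamma$ and $X\trianglelefteq G$.
\begin{enumerate}
\item Every simple section of $G_v$ embeds in $\Sym(d)$.
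\item If $X_v\ne1$, then $X_v$ moves a neighbour of $v$, and $\Gamma/X$ has smaller valency than $\Gamma$.
\item If $X_v=1$ and $K$ is the kernel of $G$ on the $X$-orbits, then $K/X$ embeds in a direct power of $\Sym(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the vertices, starting at $v$, so that each later vertex is adjacent to an earlier one. Fixing their neighbourhoods pointwise in turn gives a subnormal series of $G_v$ whose factors embed in $\Sym(d)$. Now (1) follows from Lemma~\ref{l:height}(3).

If $X_v$ fixes $\Gamma(v)$ pointwise, then the same holds at every vertex, and so $X_v=1$ by connectedness. The valency of $\Gamma/X$ is at most the number of orbits of $X_v$ on $\Gamma(v)$. This proves (2).

For (3), the arcs starting in a given $X$-orbit on vertices fall into at most $d$ orbits of $X$, and $K$ permutes these. Let $K_1$ be the kernel of $K$ on all the $X$-orbits on arcs. Distinct arcs starting at $v$ lie in distinct $X$-orbits, so $(K_1)_v$ fixes $\Gamma(v)$ pointwise. By (2), $(K_1)_v=1$, and hence $K_1=X(K_1)_v=X$.
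\end{proof}

By part~(1), Hypothesis~\ref{hyp} holds with $\Omega=\V\Gamma$.

\begin{lemma}\label{l:kernel}
Let $A\le N$ be a minimal normal subgroup of $G$ that is not semiregular, and let $L$ be the kernel of $N$ on the $A$-orbits. Suppose that $\wid(N/L)$ is polynomially bounded. Then $\hgt(L)$ is bounded, and $\wid(L)$ and $\exp(L_v)$ are polynomially bounded.
\end{lemma}
\begin{proof}
For every vertex $v$ we have $L=AL_v$. So $L/A$ is a section of $G_v$, and $\wid(L/A)\le d$. Put $B:=\cent LA$. On the orbit $v^A$, the group $B$ centralises a transitive group. Hence, by \cite[Theorem~4.2A]{DM}, the group that $B$ induces there embeds in ${\bf N}_A(A_v)/A_v$. Therefore
\begin{equation}\label{eq:B}
B\text{ is a subdirect product of sections of }A.
\end{equation}

\smallskip
\noindent\textsc{Case $A$ abelian.}
\smallskip

\noindent Here $A$ is an elementary abelian $p$-group, and $p\le d$ because $A_v\neq1$. By~\eqref{eq:B}, $B$ is also an elementary abelian $p$-group. As $L=AL_v$, each $A_v$ is an $L$-submodule of $A$. By Lemma~\ref{l:graph}(2), $A_v$ moves some $u\in\Gamma(v)$. Then $A_v/(A_v\cap A_u)$ is a non-zero $L$-module of order at most $d$.

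By Clifford's theorem, $A$ is a direct sum of irreducible $L$-modules of equal order, and this order is therefore at most $d$. So $L/B$ embeds in a direct power of $\Sym(d)$. In this case $\hgt(L)$ and $\wid(L)$ are bounded in terms of $d$ alone, and $\exp(L)\le d\cdot d!$.

\smallskip
\noindent\textsc{Case $A$ non-abelian.}
\smallskip

\noindent Write $A=T_1\times\cdots\times T_k$ with $T_i\cong T$. By Lemma~\ref{l:product}(1), $m:=\wid(T)$ is polynomially bounded, and hence so are $\wid(L)$ and $\wid(N)$. Since $L\trianglelefteq G$, the orbits of $L$ on $\{T_1,\ldots,T_k\}$ have a common length $b$. We claim that $b$ is polynomially bounded.

Let $I_v$ be the set of factors contained in $A_v$. If these sets are empty, the claim follows from Lemmas~\ref{l:product}(2) and~\ref{l:jordan}. Otherwise $I_v$ depends on $v$, because $G$ is faithful, and so $I_v\setminus I_u\ne\emptyset$ for some adjacent $v$ and $u$. The group $L=AL_v=AL_u$ preserves $I_v\setminus I_u$. Each factor in this set fixes $v$ and moves $u$, so the product of these factors acts faithfully on $\Gamma(v)$. Thus $b\le|I_v\setminus I_u|\le\log_2(d!)$, and the claim is proved.

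Now $L/B$ embeds in a direct power of $\Aut(T)\wr\Sym(b)$. Together with~\eqref{eq:B} and Lemma~\ref{l:height}, this shows that $\hgt(L)$ is bounded.

Finally, an element of prime power order in $T$ has order at most $m$, and the classification gives $|\Out(T)|\le\log_2|T|\le m^2$. So an element of prime power order has order at most $m$ in $B$, and at most $m^3b$ in $L/B$. No prime greater than $d$ divides $|L_v|$, and hence $\exp(L_v)\le(m^4b)^d$.
\end{proof}

\subsection{The induction}\label{sub:ind}

We now prove Theorem~\ref{thm:main} by induction on $d$. The case $d\le1$ is trivial, and so is the case $N=1$. Let $M$ be maximal among the semiregular normal subgroups of $G$ contained in $N$, and let $K$ be the kernel of $G$ on the $M$-orbits. As $N\neq1$ is generated by elements with fixed points, $M\ne N$.

Suppose that $L\trianglelefteq G$ satisfies $M<L\le N$, and that $L$ is the kernel of $N$ on the $L$-orbits. By the choice of $M$, the group $L$ is not semiregular. So $\Gamma/L$ is a connected graph of valency less than $d$, on which $G$ induces a vertex-transitive group. The image of $N$ in this group is $N/L$, and it is generated by elements of fixed-point-ratio at least $\alpha$. By induction,
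\begin{equation}\label{eq:top}
\hgt(N/L)\text{ is bounded, and }\wid(N/L)\text{ and }\exp(N_v/L_v)\text{ are polynomially bounded.}
\end{equation}
We shall find such an $L$ for which, in addition,
\begin{equation}\label{eq:middle}
\hgt(L/M)\text{ is bounded, and }\wid(L/M)\text{ and }\exp(L_v)\text{ are polynomially bounded.}
\end{equation}

\smallskip
\noindent\textsc{Case $N\cap K\ne M$.}
\smallskip

\noindent Take $L:=N\cap K$, which has the same orbits as $M$. Since $L_v$ embeds in $L/M$, Lemma~\ref{l:graph}(3) gives~\eqref{eq:middle}.

\smallskip
\noindent\textsc{Case $N\cap K=M$.}
\smallskip

\noindent The group $G/K$ acts faithfully on $\Gamma/M$, and the image of $N$ in it is isomorphic to $N/M$. Let $A$ be a minimal normal subgroup of $G/K$ inside this image, and let $\hat A$ be its preimage in $N$. As $\hat A>M$, we have $\hat A_v\ne1$. Since $\hat A_v\cap M=1$, it follows that $A$ is not semiregular on $\Gamma/M$.

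Let $L$ be the kernel of $N$ on the $\hat A$-orbits. Then $L$ has the same orbits as $\hat A$, so~\eqref{eq:top} holds. We may therefore apply Lemma~\ref{l:kernel} to $\Gamma/M$, $G/K$, $N/M$ and $A$. The kernel in that lemma is $L/M$, and $L_v$ embeds in a vertex stabiliser of $L/M$. This gives~\eqref{eq:middle}.

\smallskip
In both cases, \eqref{eq:top} and~\eqref{eq:middle} show that $\hgt(N/M)$ is bounded, and that $\wid(N/M)$ and $\exp(N_v)$ are polynomially bounded. Lemma~\ref{l:semi} supplies the required bounds on $\hgt(M)$ and $\wid(M)$. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
It is observed in \cite{PTV} that no family of connected vertex-transitive graphs of fixed valency is known in which the automorphisms fixing a vertex have unbounded order. By Corollary~\ref{cor:order}, such automorphisms would have to fix a vanishing proportion of the vertices. Nor can they lie in a soluble vertex-transitive group $G$. Indeed, run the induction above with $N=G$, stopping if $M=G$. Only abelian minimal normal subgroups occur, so the assumption on fixed points is not needed to bound the exponent of the stabiliser. Each step multiplies this exponent by at most $d\cdot d!$. Hence $\exp(G_v)\le(d\cdot d!)^d$.
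\end{remark}

\section{Proof of Theorem~\ref{thm:pi}}

Choose $d\geq 2$ at least as large as every prime in $\pi$. We need one lemma on linear groups.

\begin{lemma}\label{l:linear}
Let $W$ be an elementary abelian $p$-group, and let $1\ne H\le\GL(W)$ be irreducible. Suppose that $H$ is generated by elements $g$ with $|[W,g]|\le k$, and that its non-abelian composition factors have order at most $m$. Then $|W|$ is bounded in terms of $k$ and $m$.
\end{lemma}
\begin{proof}
Suppose first that $H$ permutes transitively the summands of a decomposition $W=W_1\oplus\cdots\oplus W_t$ with $t>1$. If a generator $g$ moves $s$ summands, then $k\ge|[W,g]|\ge|W_1|^{s/2}$. This bounds both $|W_1|$ and $s$, and Lemma~\ref{l:jordan} bounds $t$.

Now let $H$ be primitive, so that every normal subgroup acts homogeneously on $W$. Then abelian normal subgroups of $H$ are cyclic, and each of their non-identity elements $z$ satisfies $[W,z]=W$. Let $F^*$ be the generalised Fitting subgroup of $H$. A generator $g\ne1$ either lies in $\Zc{F^*}$ or has a non-trivial commutator with an element of $F^*$. So there exists $1\neq z\in F^*$ with $|[W,z]|\le k^2$. There are three possibilities.

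If $z\in\Zc{F^*}$, then $|W|\le k^2$.

Suppose that $z$ does not centralise $P:={\bf O}_\ell(H)$, for some prime $\ell$. Since $F^*=P\cent{F^*}P$, there is $y\in P$ with $1\ne[z,y]\in P'$. All characteristic abelian subgroups of $P$ are cyclic, so $P'$ is cyclic by a theorem of P.~Hall \cite[Satz~III.13.10]{Hup}. Hence $|W|=|[W,[z,y]]|\le k^4$.

Otherwise $z$ does not centralise some component $Q$ of $H$. Then $Q=[Q,z]\le\langle z^Q\rangle$, and so $|[W,Q]|\le k^{2|Q|}$. The order of $Q$ is bounded in terms of $m$. Also $[W,Q]=W$, because $Q\trianglelefteq F^*$ and $W$ is a homogeneous $F^*$-module.
\end{proof}

Let $G$ be as in Theorem~\ref{thm:pi}, and let $N$ be generated by the set $D$ of elements of fixed-point-ratio at least $\alpha$. Then Hypothesis~\ref{hyp} holds. For each non-abelian chief factor $X/Y$ of $G$ inside $N$, apply Lemma~\ref{l:product}(1) to the action of $G/Y$ on the $Y$-orbits. This shows that the non-abelian composition factors of $N$ have bounded order.

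Let $F$ and $F^*$ be the Fitting subgroup and the generalised Fitting subgroup of $N$. As ${\bf O}_\pi(G)=1$, the group $F$ is a $\pi'$-group, and so it is semiregular. Fix a chief series of $G$ through $F$ and $F^*$, and let $V$ be one of its factors below $F^*$. We claim that $N/\cent NV$ embeds in a direct power of a symmetric group of bounded degree.

Suppose that $V=X/Y$ with $X\le F$. The first paragraphs of the proof of Lemma~\ref{l:semi} use only semiregularity to show that $|F:\cent Fg|\le1/\alpha$ for $g\in D$. Hence $|V:\cent Vg|\le|X:\cent Xg|\le1/\alpha$. By Clifford's theorem, $V$ is a direct sum of irreducible $N$-modules. By Lemma~\ref{l:linear}, those that are non-trivial have bounded order.

Suppose next that $V$ lies between $F$ and $F^*$. Then we may identify $V$ with a minimal normal subgroup $T^k$ of $G/F$, where $T$ is the central quotient of a component of $N$. If $T$ were a $\pi$-group, this component would be a subnormal $\pi$-subgroup of $G$, contradicting ${\bf O}_\pi(G)=1$. So no simple factor of $V$ fixes an $F$-orbit. By Lemmas~\ref{l:product}(2) and~\ref{l:jordan}, the orbits of $N$ on the simple factors of $V$ have bounded length $b$. Hence $N/\cent NV$ embeds in a direct power of $\Aut(T)\wr\Sym(b)$. This proves the claim.

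Let $B$ be the intersection of all these subgroups $\cent NV$. By the claim and Lemma~\ref{l:height}, $N/B$ has bounded height and width. The group $B$ centralises $F^*/F$, and hence every component of $N$. It also stabilises a normal series of $F$. So $B/\cent BF$ is nilpotent, and $\cent BF\le\cent N{F^*}\le F$. It follows that $B$ is nilpotent, that is, $B\le F$. Thus $N/F$ has bounded height and width, and Lemma~\ref{l:semi} with $M=F$ completes the proof.\qed

\section{Corollaries and examples}\label{sec:cor}

\begin{proof}[Proof of Corollary~$\ref{cor:order}$]
Let $g$ have order $m$ and fixed-point-ratio $\alpha$. We may assume that $\alpha>0$. Apply Theorem~\ref{thm:main} to the normal closure $N$ of $g$ in $\Aut(\Gamma)$. Since $g\in N_v$ for some $v$, we obtain $m\le C\alpha^{-C}$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:graph}$]
By Theorem~\ref{thm:main} and Lemma~\ref{l:height}(4), every $t$-generated subgroup of $N$ has order bounded in terms of $d$, $\alpha$ and $t$. By Lemma~\ref{l:graph}(2), some $x\in N_v$ moves a neighbour $u$ of $v$. Since $|N_u|=|N_v|$, some $y\in N_u$ moves $v$.

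(1) The images of the edge $\{u,v\}$ under $\langle x,y\rangle$ form a subgraph of minimum valency at least $2$ with at most $|\langle x,y\rangle|$ edges. This subgraph contains a cycle.

(2) The first assertion is Lemma~\ref{l:graph}(2). Let $R$ be a set of representatives of the $N$-orbits. For each neighbour $w$ of a vertex in $R$, choose an element of $N$ mapping $w$ into $R$. These at most $d|R|$ elements generate a subgroup $N_0$. The set $R^{N_0}$ contains the neighbours of all its vertices, so it equals $\V\Gamma$. Hence $|\V\Gamma|\le|R||N_0|$.

(3) By (2), it suffices to show that $\Gamma/N$ has valency at most $2$. This is clear for cubic graphs. In the $4$-valent case, the existence of $x$ and $y$, together with edge-transitivity, shows that $N_v$ fixes no neighbour of $v$. So $N_v$ has at most two orbits on $\Gamma(v)$.
\end{proof}

We end with three examples. In each, $N$ is generated by all the elements of $G$ with fixed-point-ratio at least $\alpha$. We write $\Delta[2K_1]$ for the graph obtained from $\Delta$ by replacing each vertex with two non-adjacent copies.

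\smallskip
\noindent\emph{The quotient is unrestricted.} Let $\Delta$ be a connected Cayley graph of a group $H$, let $\Gamma:=\Delta[2K_1]$ and let $G:=\Sym(2)\wr H$. For $\alpha\le1-1/|H|$, the group $N$ is the base group, and $\Gamma/N\cong\Delta$.

\smallskip
\noindent\emph{The bounds must depend on $\alpha$.} Let $r\ge3$, and let $q\geq 3$ be odd. Join each $(x,i)\in\mathbb Z_r\times\mathbb Z_q$ to $(x+1,i\pm1)$. This defines a connected $4$-valent graph; the case $q=3$ appears in \cite{PS2}. Let $G$ be generated by the translations and the map $(x,i)\mapsto(x,-i)$, and let $\alpha:=1/q$. Then $N$ is dihedral of order $2q$. Its width is $1/\alpha$ when $q$ is prime, and its height is $e+1$ when $q=3^e$. In particular, the polynomial dependence on $1/\alpha$ in Theorem~\ref{thm:main} cannot be improved beyond linear.

\smallskip
\noindent\emph{The orbits and the nilpotency class are unbounded.} For $r\ge3$ and $1\le s<r$, the $4$-valent Praeger--Xu graph $\mathrm C(r,s)$ admits a vertex-transitive group $H=\Sym(2)\wr\mathbb Z_r$. Its base group has orbits of length $2^s$ and is generated by elements of fixed-point-ratio $1-s/r$; see \cite{PS2}. Let $\Gamma:=\mathrm C(r,s)[2K_1]$, which has valency $8$, and let $G:=\Sym(2)\wr H$, where $H$ acts on the vertices of $\mathrm C(r,s)$. For $\alpha\le1-s/r$, the group $N$ is a $2$-group. On each of its orbits it induces the wreath product of $\Sym(2)$ by a regular elementary abelian group of order $2^s$. This group has degree $2^{s+1}$ and nilpotency class $s+1$. For any fixed $\alpha<1$, the parameter $s$ can be arbitrarily large.

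\end{document}
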